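\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\Div}{\mathop{\rm Div}\nolimits}
\newcommand{\Eop}{{\sf E}}
\newcommand{\Lp}{\mathcal L_{\rm p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\par\noindent{\LARGE\bf Locality of Potential Conservation Laws: A Short Proof\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We give a short proof of the theorem of Kunzinger and Popovych [{\it J.~Math. Phys.}, 2008, V.49, 103506]
that a conservation law of a potential system comes from a local conservation law
exactly when it admits a characteristic free of potentials.
One argument covers two-dimensional potential systems, Abelian coverings and standard potential systems,
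and the part of the theorem on general foliated systems is proved as well.
We need neither the exactness of the horizontal de Rham complex, nor higher Euler operators, nor weighted jet spaces.
An example shows that it is not enough for the characteristic to be free of potentials on solutions.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In their paper~\cite{KP}, Kunzinger and Popovych determined which conservation laws of a potential system
are merely local conservation laws of the initial system written in other variables.
Bluman, Cheviakov and Ivanova~\cite{BCI} had shown that this is the case
whenever the characteristic is a function of the independent variables alone.
In~\cite{KP} the characteristic is also allowed to involve the initial unknowns and their derivatives,
and the condition then becomes necessary as well as sufficient.
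The result has since been applied, for instance, to linear evolution equations~\cite{BP}.
Our purpose is to prove it by more elementary means.
In full it reads as follows; the terminology is recalled in the next three sections.

\begin{theorem}[{\cite[Theorem~1]{KP}}]\label{Main}
Let $\mathcal L$ be a totally nondegenerate system of differential equations, and let $\Lp$ be
a two-dimensional potential system of~$\mathcal L$, a system determining a multi-dimensional Abelian covering of~$\mathcal L$,
or a multi-dimensional standard potential system of~$\mathcal L$ without gauges.
For a conservation law~$\mathcal F$ of~$\Lp$, each of the conditions below implies the other three:

1) $\mathcal F$ is induced by a conservation law of~$\mathcal L$;

2) some conserved vector in~$\mathcal F$ is free of potentials;

3) $\mathcal F$ has an extended characteristic induced by a characteristic of~$\mathcal L$;

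4) some characteristic of~$\mathcal F$ is free of potentials.

\noindent
Conditions 1)--3) remain equivalent if $\Lp$ is replaced by any system foliated over~$\mathcal L$,
in particular by a gauged potential system or a covering system.
\end{theorem}

The only earlier proof known to us is the one in~\cite{KP}.
It treats the three kinds of potential systems separately, with three lemmas for each.
Total nondegeneracy is carried over to~$\Lp$ by means of weighted jet spaces, and a Hadamard lemma for fiber bundles is applied.
The potentials are then removed with the help of two substantial results on differential functions~\cite[Section~5.4]{Olver}:
the exactness of the horizontal de Rham complex, which includes the description of null divergences,
and the homotopy formula that inverts the total divergence in terms of higher Euler operators.

None of these tools enters the proof below, which rests on three observations.
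First, setting the potentials equal to zero commutes with total differentiation. This replaces the homotopy formula.
Second, if a characteristic is free of potentials, then the Euler operator with respect to the \emph{initial} unknowns
supplies operators that eliminate the potentials from their defining equations.
This replaces the exactness of the horizontal complex.
Third, the passage from 2) to~4) is linear algebra with one constant matrix and requires no nondegeneracy of~$\Lp$.

The definitions, the use of the Euler operator with respect to the potentials
and the plan of first making the divergence free of potentials are taken from~\cite{KP}.
The scaling $u\mapsto\kappa u$ used below is the classical homotopy of the calculus of variations,
which also appears in the usual proofs of exactness~\cite{Olver,Wald}.
Deriving a differential identity by varying an arbitrary function is the idea behind Noether's second theorem,
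see~\cite[Theorem~5.66]{Olver} and~\cite{HM}.

Section~\ref{SecBasic} fixes the notation and the standard facts that we use.
Foliated systems are dealt with in Section~\ref{SecFoliated},
and Section~\ref{SecPotential} completes the proof of Theorem~\ref{Main}.
The example in Section~\ref{SecExample}, on which the proof does not depend, concerns the sharpness of condition~4).

\section{Conservation laws and their characteristics}\label{SecBasic}

Consider a system~$\mathcal L$ of equations $L^\mu[u]=0$, $\mu=1,\dots,l$,
for unknowns $u=(u^1,\dots,u^m)$ depending on $x=(x_1,\dots,x_n)$.
Here $f[u]$ stands for a differential function, that is,
a smooth function of~$x$ and finitely many jet variables~$u^a_\beta$, where $\beta$ is a multiindex.
We write $D_i$ for the total derivatives and put $D^\beta=D_1^{\beta_1}\cdots D_n^{\beta_n}$ and $\Div F=D_iF^i$.
Repeated indices and multiindices are summed over, and a dot denotes the scalar product of tuples.
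The equality $f|_{\mathcal L}=0$ says that $f$ vanishes on all smooth local solutions of~$\mathcal L$.

The setting is the local one that underlies~\cite{KP} and~\cite[Section~5.4]{Olver}.
The pair $(x,u)$ ranges over a totally star-shaped domain:
its projection to the space of~$x$ is star-shaped, and with each $(x,u)$ it contains $(x,\kappa u)$ for $0\leqslant\kappa\leqslant1$.
Any additional unknowns~$v$ range over an open set containing zero, and derivatives of positive order are unrestricted.

\begin{definition}
An $n$-tuple $F$ of differential functions is a \emph{conserved vector} of~$\mathcal L$ if $\Div F|_{\mathcal L}=0$.
It is \emph{trivial} if it is the sum of a tuple vanishing on solutions and a \emph{null divergence},
that is, a tuple whose divergence is identically zero.
A \emph{conservation law}~$\mathcal F$ is a class of conserved vectors modulo trivial ones.
A tuple $\lambda$ of differential functions is a \emph{characteristic} of~$\mathcal F$
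if $\Div F=\lambda^\mu L^\mu$ holds identically for some $F\in\mathcal F$.
\end{definition}

A \emph{differential consequence} of~$\mathcal L$ is a finite sum $h^{\mu\beta}D^\beta L^\mu$
whose coefficients are differential functions.
The system is \emph{totally nondegenerate} if, for every~$k$, the subset $\mathcal L_{(k)}$ of the $k$-th jet space
cut out by the differential consequences of order at most~$k$
is defined by a family of these consequences that has maximal rank on it,
and each point of~$\mathcal L_{(k)}$ is the jet of a solution.
We use this assumption only through the implication
\begin{equation}\label{EqHadamard}
f|_{\mathcal L}=0\quad\Longrightarrow\quad f=h^{\mu\beta}D^\beta L^\mu\quad\mbox{for some }h^{\mu\beta}[u].
\end{equation}
Indeed, such an~$f$ vanishes on~$\mathcal L_{(k)}$ for large~$k$.
By the ordinary Hadamard lemma~\cite[Proposition~2.10]{Olver}, a smooth function that vanishes on the zero set of a map of maximal rank
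is a combination of the components of this map with smooth coefficients.
It makes no difference, here or in Section~\ref{SecFoliated}, if the hypotheses are stated for weights instead of orders, as~\cite{KP} permits.

We shall also use three elementary rules of calculation.
The substitutions $u\mapsto\kappa u$ and $v\mapsto0$, extended to all derivatives, commute with the~$D_i$ by the chain rule.
The Euler operators $\Eop_{u^a}=(-D)^\beta\p_{u^a_\beta}$ annihilate total divergences;
this is the easy half of~\cite[Theorem~4.7]{Olver}.
Finally, by the Leibniz rule, $fD^\beta g-g(-D)^\beta f$ is the divergence of a tuple that is bilinear in the total derivatives of~$f$ and~$g$.
Write $f_1\simeq f_2$ if $f_1-f_2$ is the divergence of a tuple vanishing on the solutions of the system at hand.
Integration by parts then reads
\begin{equation}\label{EqParts}
fD^\beta g\simeq g(-D)^\beta f\quad\mbox{if $f$ or $g$ vanishes on solutions}.
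\end{equation}
If $F\in\mathcal F$ and $\Div F\simeq f$, then $\mathcal F$ contains a conserved vector whose divergence equals~$f$.
In particular,
\begin{equation}\label{EqChar}
F\in\mathcal F,\quad \Div F=h^{\mu\beta}D^\beta L^\mu\quad\Longrightarrow\quad
\lambda^\mu=(-D)^\beta h^{\mu\beta}\ \mbox{is a characteristic of}\ \mathcal F.
\end{equation}

\section{Foliated systems}\label{SecFoliated}

Let $\bar{\mathcal L}$ be a system for~$u$ and additional unknowns~$v$.
We call a differential function, or a tuple of them, \emph{local} or \emph{free of potentials}
if it involves neither~$v$ nor any derivative of~$v$.

The system $\bar{\mathcal L}$ is \emph{foliated} over~$\mathcal L$ if both systems are totally nondegenerate
and the projection that forgets~$v$ maps $\bar{\mathcal L}_{(k)}$ onto $\mathcal L_{(k)}$ for every~$k$.
Since these two sets consist exactly of the jets of solutions, it follows that
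\begin{equation}\label{EqFoliated}
f|_{\bar{\mathcal L}}=0\quad\Longleftrightarrow\quad f|_{\mathcal L}=0\qquad\mbox{for every local }f.
\end{equation}
No other property of~$\bar{\mathcal L}$ will be needed.
Gauged potential systems and covering systems enter Theorem~\ref{Main} as instances of foliated systems.
Observe also that \eqref{EqFoliated} holds, regardless of nondegeneracy,
whenever the solutions of~$\mathcal L$ are locally just the $u$-components of the solutions of~$\bar{\mathcal L}$.
For a covering this is guaranteed by the Frobenius theorem.

\begin{definition}
A conservation law~$\mathcal F$ of~$\bar{\mathcal L}$ is \emph{induced} by a conservation law of~$\mathcal L$
if it contains a conserved vector of~$\mathcal L$.
An \emph{extended characteristic} of~$\mathcal F$ is a characteristic with respect to the list of equations of~$\bar{\mathcal L}$
supplemented with those equations of~$\mathcal L$ that are missing from it.
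It is \emph{induced} by a characteristic~$\lambda$ of~$\mathcal L$
if its component at each~$L^\mu$ is~$\lambda^\mu$ and its remaining components are zero.
\end{definition}

Thus condition~3) says that $\Div F=\lambda^\mu L^\mu$ for some $F\in\mathcal F$ and some characteristic $\lambda[u]$ of~$\mathcal L$.

\begin{lemma}\label{LemZero}
If $F\in\mathcal F$ and $\Div F$ is local, then the local tuple $F|_{v=0}$ also belongs to~$\mathcal F$.
\end{lemma}

\begin{proof}
We have $\Div(F|_{v=0})=(\Div F)|_{v=0}=\Div F$, so $F-F|_{v=0}$ is a null divergence.
\end{proof}

\begin{proposition}\label{PropFoliated}
If $\mathcal L$ is totally nondegenerate and \eqref{EqFoliated} holds,
then conditions 1)--3) are equivalent for every conservation law~$\mathcal F$ of~$\bar{\mathcal L}$.
\end{proposition}

\begin{proof}
Assume 1), and let $F\in\mathcal F$ be a conserved vector of~$\mathcal L$.
By \eqref{EqHadamard} and~\eqref{EqParts}, $\Div(F-\hat F)=\lambda^\mu L^\mu$, where $\lambda$ and $\hat F$ are local and $\hat F|_{\mathcal L}=0$.
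By~\eqref{EqFoliated}, $F-\hat F\in\mathcal F$, which gives~3).
Lemma~\ref{LemZero} shows that 3) implies~2).
If $F\in\mathcal F$ is local, then \eqref{EqFoliated} with $f=\Div F$ shows that $F$ is a conserved vector of~$\mathcal L$.
Hence 2) implies~1).
\end{proof}

\section{Potential systems}\label{SecPotential}

In all three cases of Theorem~\ref{Main} we have $n\geqslant2$, and the potentials are defined by equations of the form
\begin{equation}\label{EqPotential}
W:=Pv-G[u]=0,\qquad\mbox{where}\quad QG|_{\mathcal L}=0.
\end{equation}
Here $P$ and $Q$ are the following linear operators with constant coefficients, $s=1,\dots,p$:
\[
\begin{array}{@{}lll}
\mbox{Abelian coverings:}&(Pv)^{si}=D_iv^s,&(Qw)^{sij}=D_iw^{sj}-D_jw^{si};\\[1ex]
\mbox{standard potentials:}&(Pv)^{si}=D_jv^{sij},&(Qw)^s=D_iw^{si}.
\end{array}
\]
Tuples with indices $sij$ are skew-symmetric in $i$ and~$j$, their independent components being those with $i<j$.
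A two-dimensional potential system is the first case with $n=2$:
the derivatives $v^s_x$ and $-v^s_t$ are equated to the density and the flux of a conserved vector of~$\mathcal L$.
The system~$\Lp$ is formed by~\eqref{EqPotential} and the equations $L^\nu=0$, where $\nu$ runs through a subset of $\{1,\dots,l\}$.
Every omitted~$L^\mu$ is a differential consequence of~$\Lp$.

Clearly $QP=0$. For tuples of smooth functions \emph{of $x$ alone} on a star-shaped domain we also have
\begin{equation}\label{EqPoincare}
\ker Q=\mathop{\rm im}P,\qquad \ker P^*=\mathop{\rm im}Q^*,
\end{equation}
where the asterisk denotes the formal adjoint.
The first equality is the classical Poincar\'e lemma:
a curl-free vector field is a gradient, and a divergence-free vector field is the divergence of a skew-symmetric tensor field.
The second is the same statement, since up to signs the pair $(Q^*,P^*)$ in either line above is the pair $(P,Q)$ of the other line.
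By the first equality, every solution of~$\mathcal L$ extends near each point to a solution of~$\Lp$.
Conversely, all the $L^\mu$ vanish on the solutions of~$\Lp$.
Hence \eqref{EqFoliated} holds for $\bar{\mathcal L}=\Lp$.

\begin{lemma}\label{LemCharToVector}
A conservation law~$\mathcal F$ of~$\Lp$ with a local characteristic contains a local conserved vector.
\end{lemma}

\begin{proof}
Let $F\in\mathcal F$ satisfy $\Div F=\alpha\cdot W+\gamma^\nu L^\nu$ with local $\alpha$ and~$\gamma^\nu$.
Subtracting from this identity its value at $v=0$, we get $\alpha\cdot Pv=\Div(F-F|_{v=0})$.
The Euler operators with respect to~$v$ and with respect to~$u$ therefore annihilate $\alpha\cdot Pv$, that is,
\begin{equation}\label{EqEuler}
P^*\alpha=0,\qquad (-D)^\beta\Bigl(\frac{\p\alpha}{\p u^a_\beta}\cdot Pv\Bigr)=0,\quad a=1,\dots,m,
\end{equation}
identically in all jet variables. By the fundamental theorem of calculus,
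\[
\alpha=\alpha[0]+u^a_\beta\,c^{a\beta},\qquad\mbox{where}\quad
c^{a\beta}=\int_0^1\frac{\p\alpha}{\p u^a_\beta}[\kappa u]\,d\kappa .
\]
The tuple $\alpha[0]$ depends on~$x$ only, and the first identity in~\eqref{EqEuler} at $u=0$ gives $P^*\alpha[0]=0$.
By~\eqref{EqPoincare}, $\alpha[0]=Q^*\varphi$ for some $\varphi=\varphi(x)$.
In the second identity we replace $u$ by~$\kappa u$ and integrate over~$\kappa$ from 0 to~1. The result is
\[
R^aPv=0,\qquad\mbox{where}\quad R^aw:=(-D)^\beta(c^{a\beta}\cdot w).
\]
So $Q$ and the $R^a$ are linear operators with local coefficients that annihilate~$Pv$.
As $W$ vanishes on the solutions of~$\Lp$, rule~\eqref{EqParts} yields
\[
\alpha\cdot W=(Q^*\varphi)\cdot W+u^a_\beta\,(c^{a\beta}\cdot W)
\simeq\varphi\cdot QW+u^aR^aW=-\varphi\cdot QG-u^aR^aG .
\]
Hence $\mathcal F$ contains a conserved vector with the local divergence $\gamma^\nu L^\nu-\varphi\cdot QG-u^aR^aG$,
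and Lemma~\ref{LemZero} applies.
\end{proof}

\begin{note}
The proof in~\cite{KP} uses only the first identity in~\eqref{EqEuler}.
It solves this identity in the form $\alpha=Q^*\Phi[u]$, and that is where the exactness of the horizontal complex is required.
But there is no need to express $\alpha$ through the particular operator~$Q$.
Any operators with local coefficients that annihilate~$Pv$ will do, and the second identity provides them.
\end{note}

\begin{lemma}\label{LemVectorToChar}
If $\mathcal L$ is totally nondegenerate, then a conservation law~$\mathcal F$ of~$\Lp$
that contains a local conserved vector has a local characteristic.
\end{lemma}

\begin{proof}
Let $F\in\mathcal F$ be local.
By \eqref{EqFoliated} and~\eqref{EqHadamard}, $\Div F$ is a differential consequence of~$\mathcal L$, and hence of~$\Lp$.
We write this as
\begin{equation}\label{EqConsequence}
\Div F=\xi\cdot\Lambda+\eta\cdot(Az-g),
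\end{equation}
where the column $\Lambda$ lists finitely many of the functions~$D^\beta L^\nu$
and the column $Az-g$ lists finitely many components of the tuples $D^\beta W=D^\beta Pv-D^\beta G$.
Here $z$ is a column of distinct derivatives of~$v$ of positive order, $A$ is a constant matrix, and $\Lambda$ and~$g$ are local.
The coefficients $\xi$ and~$\eta$ may depend on~$v$ and its derivatives.

Choose a constant matrix~$B$ with $ABA=A$, by extending linearly a right inverse of~$A$ defined on the image of~$A$.
Equality~\eqref{EqConsequence} is an identity between functions of independent jet coordinates.
We may therefore substitute $Bg$ for~$z$ and zero for all other jet coordinates of~$v$.
This leaves $\Div F$, $\Lambda$ and~$g$ unchanged and turns $\xi$ and~$\eta$ into local tuples $\tilde\xi$ and~$\tilde\eta$.
Since $(I-AB)A=0$, we obtain
\[
\Div F=\tilde\xi\cdot\Lambda+\tilde\eta\cdot(ABg-g)=\tilde\xi\cdot\Lambda+\tilde\eta\cdot(I-AB)(Az-g).
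\]
Thus $\Div F$ is a combination of total derivatives of the equations of~$\Lp$ with local coefficients.
Rule~\eqref{EqChar}, applied to~$\Lp$, now gives a local characteristic of~$\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Property~\eqref{EqFoliated} holds for~$\Lp$ and for every foliated system,
so conditions 1)--3) are equivalent in all cases by Proposition~\ref{PropFoliated}.
For~$\Lp$, conditions 2) and~4) are equivalent by Lemmas~\ref{LemCharToVector} and~\ref{LemVectorToChar}.
\end{proof}

\begin{note}
The special role of the zero function is only a normalization.
Given a solution $(u^0,v^0)$ of~$\Lp$, take $u-u^0$ and $v-v^0$ as new unknowns.
This preserves locality and the form~\eqref{EqPotential}, and it makes $G[0]=0$.
All the substitutions in Lemmas~\ref{LemZero}--\ref{LemVectorToChar} then fix the jets of this solution,
so they can also be performed on functions defined only near such a jet.
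\end{note}

\section{An example}\label{SecExample}

Condition~4) has here the same meaning as in the lemmas of~\cite[Sections~6--8]{KP} from which the theorem is assembled:
the characteristic is a function of~$x$ and the derivatives of~$u$ only.
The proofs of those lemmas remark in passing that derivatives of potentials can be removed from a characteristic up to equivalence.
One might therefore expect it to be enough that a characteristic involves no undifferentiated potentials,
or that it agrees with a local tuple on solutions.
However, a tuple that agrees with a characteristic on solutions need not itself be a characteristic, as is pointed out in~\cite[Section~3]{PB}.
We show that Theorem~\ref{Main} does not extend to either of these weaker conditions.

The equation $u_t=u_x$ has the conserved densities $u$ and~$u^2$. They give the potential system
\[
v_t=u,\quad v_x=u,\quad w_t=u^2,\quad w_x=u^2 .
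\]
The identity
\[
D_t(vw_x)-D_x(vw_t)=w_x(v_t-u)-w_t(v_x-u)-u(w_t-u^2)+u(w_x-u^2)
\]
defines a conservation law~$\mathcal F$ of this system with the characteristic $(w_x,-w_t,-u,u)$.
This characteristic contains no undifferentiated potential, and on solutions it equals the local tuple $(u^2,-u^2,-u,u)$.

Nevertheless, $\mathcal F$ is not induced.
The variables $t$, $x$, $v$, $w$ and $u_k=\p_x^ku$, $k\geqslant0$, are coordinates on the set of jets of solutions, and in these coordinates
\[
D_x=\p_x+u\p_v+u^2\p_w+\sum_{k\geqslant0}u_{k+1}\p_{u_k}.
\]
A function annihilated by~$D_x$ involves no~$u_k$, as one sees by considering the highest of them.
Splitting with respect to~$u$ then shows that it depends on~$t$ alone.

Every null divergence in two independent variables has the form $(D_x\Psi,-D_t\Psi)$ for a differential function~$\Psi$~\cite[Theorem~4.24]{Olver}.
(We use this fact only here.)
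If $\mathcal F$ were induced, its density would thus satisfy $vu^2=T+D_x\Psi$ in the above coordinates, with $T$ free of $v$ and~$w$.
Since $\p_v$ and~$\p_w$ commute with~$D_x$, differentiation gives
\[
D_x(\Psi_v-w)=0,\qquad D_x\Psi_w=0 .
\]
Then $\Psi_v-w$ and $\Psi_w$ are functions of~$t$, so that $\Psi_{vw}=1$ and $\Psi_{wv}=0$, which is impossible.
Hence $\mathcal F$ is a purely potential conservation law.

\begin{thebibliography}{9}
\itemsep=0ex
\footnotesize

\bibitem{BCI}
Bluman G., Cheviakov A.F. and Ivanova N.M.,
Framework for nonlocally related partial differential equation systems and nonlocal symmetries: Extension, simplification, and examples,
{\it J. Math. Phys.}, 2006, V.47, 113505.

\bibitem{BP}
Boyko V.M. and Popovych R.O.,
Simplest potential conservation laws of linear evolution equations,
2010, arXiv:1008.4851.

\bibitem{HM}
Hydon P.E. and Mansfield E.L.,
Extensions of Noether's Second Theorem: from continuous to discrete systems,
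{\it Proc. R. Soc. A}, 2011, V.467, 3206--3221; arXiv:1103.3267.

\bibitem{KP}
Kunzinger M. and Popovych R.O.,
Potential conservation laws,
{\it J. Math. Phys.}, 2008, V.49, 103506; arXiv:0803.1156. (Numbering follows the arXiv text.)

\bibitem{Olver}
Olver P.J.,
{\it Applications of Lie groups to differential equations}, 2nd edition,
New York, Springer-Verlag, 1993.

\bibitem{PB}
Popovych R.O. and Bihlo A.,
Inverse problem on conservation laws,
{\it Physica D}, 2020, V.401, 132175; arXiv:1705.03547.

\bibitem{Wald}
Wald R.M.,
On identically closed forms locally constructed from a field,
{\it J. Math. Phys.}, 1990, V.31, 2378--2384.

\end{thebibliography}

\end{document}
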